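\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ran}{\operatorname{ran}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[Counting TE-modes created by weak defects]{Counting the TE-modes created by a weak line defect: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weak line defect in a two-dimensional photonic crystal creates guided TE-modes in a band gap. Brown, Hoang, Plum, Radosz and Wood showed that, for bounded measurable coefficients and a non-degenerate band edge, there are exactly as many of these modes as there are Bloch waves at the edge. We give a short proof of their theorem by comparing quadratic forms in $L^2$. It needs no Birman-Schwinger operator and no Floquet-Bloch theory in negative order Sobolev spaces.
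\end{abstract}

\maketitle

\section{Introduction}

A photonic crystal is a periodic dielectric medium. The operator governing its time-harmonic waves may have spectral gaps, and at the corresponding frequencies light cannot travel through the crystal. A line defect can restore propagation along the line and so act as a waveguide; see \cite{Joann}. Once the quasi-momentum along the line is fixed, the guided modes are eigenfunctions of an operator on a strip, with eigenvalues in the gap.

Brown, Hoang, Plum, Radosz and Wood proved in \cite{BHPRW17} that arbitrarily weak defects of one sign produce TE-polarized modes of this kind. In \cite{BHPRW20} they determined how many: if the upper edge $\Lambda_1$ of the gap is non-degenerate, a weak defect creates exactly $n$ eigenvalues, where $n$ is the number of Bloch waves with spectral parameter $\Lambda_1$. We give a simpler proof of that theorem under the same hypotheses.

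The coefficients are only bounded and measurable, and the perturbation has the same order as the operator. For this reason \cite{BHPRW20} works in $H^{-1}$. A Birman-Schwinger operator is constructed on a subspace with an inner product depending on the defect. Its compactness is taken from \cite{BHPRW17}, its Rayleigh quotient is expanded by Floquet-Bloch theory in $H^{-1}$, and its eigenvalues are followed as the spectral parameter crosses the gap. None of these steps occurs below. The two operators have a common form domain, and we compare their forms at the single value $\Lambda_1$. The upper bound comes from the Cauchy-Schwarz inequality, applied to Bloch coefficients with mean zero near each of the $n$ band minima. The lower bound comes from Bloch coefficients that are constant near these minima. Besides the spectral theorem, we use only the standard Bloch expansion in $L^2$ and unique continuation in the plane, both of which are also used in \cite{BHPRW20}.

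Section \ref{sec:op} sets up the problem, and Section \ref{sec:FB} recalls the Bloch expansion, with details in Appendix \ref{app}. Section \ref{sec:prep} reduces the count to two inequalities between forms. These are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and together they give the main result, Theorem \ref{thm:main}. A final remark obtains the count at a degenerate edge by the same argument.

Several ingredients have precedents. Proposition \ref{prop:count} is an elementary relative of the minimax principles in spectral gaps of \cite{GLS,DES,Seelmann}, and the idea of projecting a spectral subspace of one operator onto that of the other comes from \cite{GLS,Seelmann}. Estimates of gap eigenvalues through one spectral part of the unperturbed operator appear in \cite{HS,Push}. The relation between Hardy-type inequalities and weakly bound states below the spectrum goes back to Birman and was developed by Weidl \cite{Weidl}. Trial functions concentrated near the minima of a symbol are standard in that setting; see e.g.\ \cite{HHRV}. The unique continuation step, Lemma \ref{lem:pos}, follows \cite{BHPRW20}. For weak perturbations of periodic Schr\"odinger operators we refer to \cite{PLAJ,Zelenko}. Kirsch and Schweizer \cite{KS} show, for a general class of periodic operators, that small defects of one sign reduce every gap.

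\section{The formulation by quadratic forms}\label{sec:op}

In TE-polarization, the scalar magnetic field $u(x,y)$ in a medium with dielectric function $\eps$ satisfies
\begin{equation}\label{eq:TE}
-\nabla\cdot\frac1\eps\nabla u=\lambda u .
\end{equation}
The background $\eps_0$ is $\Z^2$-periodic. The medium with the line defect, $\eps_1$, is $1$-periodic in $x$ and agrees with $\eps_0$ for $|y|\ge R$, where $R>0$ is fixed.

\begin{assumption}\label{as:eps}
The functions $\eps_0,\eps_1$ belong to $L^\infty(\R^2)$ and satisfy $\eps_1\ge\eps_0\ge c_0$ for a constant $c_0>0$. Moreover, $\eps_1>\eps_0$ on some ball $D$.
\end{assumption}

Put $\Omega=(0,1)\times\R$ and $Q=(0,1)\times(-R,R)$. After shrinking $D$ and translating it by an integer in $x$, we may assume $D\subset Q$. Fix a real quasi-momentum $k_x$ and let
\[
V=\{u\in H^1_{\rm loc}(\R^2):\ u|_\Omega\in H^1(\Omega),\ u(x+1,y)=e^{ik_x}u(x,y)\}.
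\]
We regard $V$ as a subspace of $L^2(\Omega)$, whose norm is written $\norm{\cdot}$. For $i=0,1$, let $L_i\ge0$ be the self-adjoint operator in $L^2(\Omega)$ given by the closed form
\[
q_i[u]=\int_\Omega\frac1{\eps_i}|\nabla u|^2,\qquad u\in V.
\]
Let $(\Lambda_0,\Lambda_1)$ be a gap of $L_0$, so that
\[
0\le\Lambda_0<\Lambda_1,\qquad (\Lambda_0,\Lambda_1)\cap\sigma(L_0)=\emptyset,\qquad \Lambda_1\in\sigma(L_0).
\]
Let $E$ be the spectral subspace of $L_1$ for $(\Lambda_0,\Lambda_1)$. We shall compute
\[
N=\dim E .
\]
When $N$ is finite, the spectrum of $L_1$ in the gap consists of exactly $N$ eigenvalues, counted with multiplicity. Thus the essential spectrum needs no separate discussion.

\begin{remark}
The result of \cite{BHPRW20} is stated for the realisations of $L_0,L_1$ in the dual space $V'$, with domain $V$. The gaps are the same, because $(L_0+1)^{1/2}$ extends to an isomorphism $L^2(\Omega)\to V'$ intertwining the two realisations of $L_0$. The eigenfunctions of $L_1$ are also the same: in both settings they are the weak solutions of \eqref{eq:TE}, with $\eps=\eps_1$, that lie in $V$.
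\end{remark}

We use the notation
\[
h_i[u]=q_i[u]-\Lambda_1\norm{u}^2,\qquad
p[u]=\int_Q\Big(\frac1{\eps_0}-\frac1{\eps_1}\Big)|\nabla u|^2,\qquad
|u|_Q^2=\int_Q\frac1{\eps_0}|\nabla u|^2 .
\]
Then $h_1=h_0-p$, and the last two forms are defined and continuous on $H^1(Q)$. The strength of the defect is measured by
\begin{equation}\label{eq:tau}
\tau=\norm{1-\frac{\eps_0}{\eps_1}}_\infty\le\norm{\eps_0}_\infty\norm{\frac1{\eps_0}-\frac1{\eps_1}}_\infty ,
\end{equation}
and we have
\begin{equation}\label{eq:rel}
0\le p[u]\le\tau|u|_Q^2\le\tau q_0[u]\qquad(u\in V).
\end{equation}
In particular, $(1-\tau)q_0\le q_1\le q_0$.

\section{Floquet-Bloch theory in $L^2$}\label{sec:FB}

The following standard facts concern only the periodic medium. Appendix \ref{app} recalls why they hold for discontinuous $\eps_0$.

\begin{prop}\label{prop:FB}
There are real-analytic band functions $\lambda_s:\R\to[0,\infty)$ and Bloch functions $\psi_s(k)\in H^1_{\rm loc}(\R^2)$, $s\in\N$, with the following properties.
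\begin{enumerate}
\item[(a)] $\psi_s(k)$ is a weak solution of \eqref{eq:TE} with $\eps=\eps_0$ and $\lambda=\lambda_s(k)$. The unit translations in $x$ and $y$ multiply it by $e^{ik_x}$ and $e^{ik}$. It is real-analytic in $k$ with values in $H^1(G)$, for every bounded open $G\subset\R^2$. For each $k$, the functions $\sqrt{2\pi}\,\psi_s(k)$ form an orthonormal basis of $L^2((0,1)^2)$.
\item[(b)] For every interval $B$ of length $2\pi$, the map
\[
(c_s)_{s\in\N}\longmapsto u=\sum_s\int_B c_s(k)\psi_s(k)\,dk
\]
is unitary from $L^2(\N\times B)$ onto $L^2(\Omega)$ and transforms multiplication by $\lambda_s(k)$ into $L_0$.
\item[(c)] $\lambda_s\to\infty$ as $s\to\infty$, uniformly on compact intervals.
\end{enumerate}
\end{prop}

As in \cite{BHPRW20}, the $\lambda_s$ are the analytic branches, which may cross. We call the $c_s$ the Bloch coefficients of $u$. By (b),
\begin{equation}\label{eq:h0}
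h_0[u]=\sum_s\int_B(\lambda_s(k)-\Lambda_1)\,|c_s(k)|^2\,dk\qquad(u\in V).
\end{equation}
The next assumption, like Assumption \ref{as:eps}, is in force from now on.

\begin{assumption}\label{as:nc}
No band function is constant.
\end{assumption}

\section{Preparatory results}\label{sec:prep}

The Bloch waves at the edge $\Lambda_1$ are indexed by
\[
\Sigma=\{(s,k)\in\N\times[-\pi,\pi):\ \lambda_s(k)=\Lambda_1\}.
\]
The quasi-momenta $-\pi$ and $\pi$ give the same boundary condition and are counted once. This convention is implicit in \cite{BHPRW20}, where the Bloch functions indexed by $\Sigma$ are taken to be linearly independent.

\begin{lemma}\label{lem:edge}
The set $\Sigma=\{(s_1,k_1),\dots,(s_n,k_n)\}$ is finite and non-empty. There is a compact interval $B$ of length $2\pi$ such that the following holds for all small $\delta>0$. With $I_j=(k_j-\delta,k_j+\delta)$, the sets $J_j=\{s_j\}\times I_j$ are disjoint subsets of $\N\times B$. If $J_0$ denotes the rest of $\N\times B$, then for some $\beta,\gamma>0$
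\begin{align}
0\le\lambda_{s_j}(k)-\Lambda_1&\le\beta|k-k_j|^2&&(k\in I_j),\label{eq:beta}\\
|\lambda_s(k)-\Lambda_1|&\ge\gamma&&((s,k)\in J_0).\label{eq:gamma}
\end{align}
\end{lemma}

\begin{proof}
On a compact interval, only finitely many band functions take values below $\Lambda_1+1$. Each of them is analytic and non-constant, so it equals $\Lambda_1$ at only finitely many points there. Hence $\Sigma$ is finite. If $B=[-\pi-t,\pi-t]$ with $t>0$ small, then the solutions of $\lambda_s(k)=\Lambda_1$ in $\N\times B$ are exactly the elements of $\Sigma$, and every $k_j$ is interior to $B$. Compactness gives \eqref{eq:gamma}, which also shows that $\Sigma\ne\emptyset$, since $\Lambda_1\in\sigma(L_0)$. No band function takes a value in the gap, so $k_j$ is a local minimum of $\lambda_{s_j}$. Taylor's theorem gives \eqref{eq:beta}.
\end{proof}

All Bloch expansions will be taken over this interval $B$. We write $\Psi_j=\psi_{s_j}(k_j)$.

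\begin{lemma}\label{lem:pos}
$p\big[\sum_j\xi_j\Psi_j\big]>0$ for every $\xi\in\C^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use unique continuation in the plane \cite{Ale}: if $\eps$ is measurable and lies between two positive constants, and $\lambda\in\R$, then a real weak solution of \eqref{eq:TE} in $H^1_{\rm loc}(\R^2)$ that vanishes on a ball vanishes identically.

The function $\Psi=\sum_j\xi_j\Psi_j$ solves $-\nabla\cdot\eps_0^{-1}\nabla\Psi=\Lambda_1\Psi$. If $p[\Psi]=0$, then $\nabla\Psi=0$ on $D$. As $\Lambda_1>0$, the equation gives $\Psi=0$ on $D$. Unique continuation for the real and imaginary parts gives $\Psi\equiv0$. The $\Psi_j$ are eigenfunctions of the unit translation in $y$, with eigenvalues $e^{ik_j}$, and those with the same eigenvalue are orthogonal on $(0,1)^2$. So they are linearly independent, and $\xi=0$.
\end{proof}

The rest of this section uses only \eqref{eq:rel}, the spectral theorem and the smallness condition
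\begin{equation}\label{eq:small}
\Lambda_0<(1-\tau)\Lambda_1 .
\end{equation}
Let $P_i$ be the spectral projection of $L_i$ for $[0,\Lambda_0]$, and set
\[
X_i=\Ran P_i,\qquad V_+=V\cap\ker P_0 .
\]
The spaces $X_0$, $X_1$ and $E$ belong to bounded spectral intervals, so they lie in $V$. A function $u\in V$ lies in $V_+$ exactly when $c_s(k)=0$ for almost all $(s,k)$ with $\lambda_s(k)<\Lambda_1$.

\begin{lemma}\label{lem:proj}
If \eqref{eq:small} holds, then $A=P_0|_{X_1}:X_1\to X_0$ and its adjoint $A^*=P_1|_{X_0}:X_0\to X_1$ are bijective.
\end{lemma}

\begin{proof}
For $u\in X_1$,
\[
(1-\tau)\Lambda_1\norm{u-P_0u}^2\le(1-\tau)q_0[u]\le q_1[u]\le\Lambda_0\norm{u}^2 .
\]
Since $\norm{Au}^2=\norm{u}^2-\norm{u-P_0u}^2$, condition \eqref{eq:small} shows that $A$ is bounded below. A non-zero $v\in X_0$ with $P_1v=0$ would satisfy
\[
\Lambda_0\norm{v}^2<q_1[v]\le q_0[v]\le\Lambda_0\norm{v}^2 ,
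\]
so $A^*$ is injective. Thus $A$ is injective with closed and dense range. It is therefore bijective, and so is $A^*$.
\end{proof}

\begin{prop}\label{prop:count}
Assume \eqref{eq:small} and let $d\in\N$.
\begin{enumerate}
\item[(a)] If $p\le h_0$ on a subspace $M$ of codimension at most $d$ in $V_+$, then $N\le d$.
\item[(b)] If $\frac12p-h_0$ is positive definite on a $d$-dimensional subspace $F$ of $V_+$, then $N\ge d$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $X_1\oplus E$ is the spectral subspace of $L_1$ for $[0,\Lambda_1)$. Hence $h_1[u]<0$ for its non-zero elements, and $h_1[u]\ge0$ for all $u\in V$ orthogonal to it.

(a) The linear map $e\mapsto e-A^{-1}P_0e$ sends $E$ into $V_+\cap(X_1\oplus E)$. It is injective because $E\perp X_1$. If $N>d$, its range contains a non-zero $u\in M$. Then $0\le h_0[u]-p[u]=h_1[u]<0$, a contradiction.

(b) For $f\in F$ put $v=-(A^*)^{-1}P_1f\in X_0$, so that $f+v\perp X_1$. If $N<d$, we can choose $f\neq0$ such that also $f+v\perp E$. Then $h_1[f+v]\ge0$. On the other hand, \eqref{eq:rel} and \eqref{eq:small} give
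\[
p[v]\le\tau\Lambda_0\norm{v}^2\le(\Lambda_1-\Lambda_0)\norm{v}^2\le-h_0[v],
\]
and $p[f]\le2p[f+v]+2p[v]$ because $p\ge0$. Since $f$ and $v$ lie in complementary spectral subspaces of $L_0$, we obtain the contradiction
\[
h_1[f+v]=h_0[f]+h_0[v]-p[f+v]\le h_0[f]-p[v]-p[f+v]\le h_0[f]-\tfrac12p[f]<0 .\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

This is the only step that needs non-degeneracy of the band edge.

\begin{assumption}\label{as:nd}
For some $\alpha>0$ and each $j=1,\dots,n$,
\begin{equation}\label{eq:alpha}
\lambda_{s_j}(k)-\Lambda_1\ge\alpha|k-k_j|^2
\end{equation}
whenever $k\in[-\pi,\pi]$ is sufficiently close to $k_j$.
\end{assumption}

By \eqref{eq:beta}, this means that $\lambda_{s_j}''(k_j)>0$. Decreasing $\alpha$ and $\delta$, we may therefore assume that \eqref{eq:alpha} holds on all of $I_j$, even if $k_j=-\pi$.

\begin{theorem}\label{thm:upper}
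Under Assumptions \ref{as:eps}, \ref{as:nc} and \ref{as:nd} there is $C>0$, depending only on $\eps_0$, $k_x$, $\Lambda_1$ and $R$, such that $N\le n$ whenever \eqref{eq:small} holds and $\tau\le1/C$.
\end{theorem}

\begin{proof}
The subspace
\[
M=\Big\{u\in V_+:\ \int_{I_j}c_{s_j}(k)\,dk=0\ \text{ for }j=1,\dots,n\Big\}
\]
has codimension at most $n$ in $V_+$. Write $u\in M$ as $u_0+u_1+\dots+u_n$, where $u_j$ is obtained by restricting the Bloch coefficients of $u$ to $J_j$. By \eqref{eq:h0}, $h_0[u]=\sum_{j=0}^nh_0[u_j]$.

The coefficients of $u_0$ are carried by the set where $\lambda_s(k)\ge\Lambda_1+\gamma$. Hence
\[
|u_0|_Q^2\le q_0[u_0]\le(1+\Lambda_1/\gamma)\,h_0[u_0].
\]
For $j\ge1$, the definition of $M$ allows us to write
\[
u_j=\int_{I_j}c_{s_j}(k)\big(\psi_{s_j}(k)-\psi_{s_j}(k_j)\big)\,dk\qquad\text{in }H^1(Q).
\]
By Proposition \ref{prop:FB}(a), there is $\ell$ such that $|\psi_{s_j}(k)-\psi_{s_j}(k_j)|_Q\le\ell|k-k_j|$ on each $I_j$. The Cauchy-Schwarz inequality and \eqref{eq:alpha} give
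\[
|u_j|_Q^2\le2\delta\ell^2\int_{I_j}|k-k_j|^2|c_{s_j}(k)|^2\,dk\le\frac{2\delta\ell^2}{\alpha}\,h_0[u_j].
\]
Adding the pieces by the triangle and Cauchy-Schwarz inequalities, we get
\[
|u|_Q^2\le C\,h_0[u],\qquad C=1+\frac{\Lambda_1}\gamma+\frac{2n\delta\ell^2}\alpha .
\]
If $\tau\le1/C$, then $p\le h_0$ on $M$ by \eqref{eq:rel}, and Proposition \ref{prop:count}(a) applies.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Under Assumptions \ref{as:eps} and \ref{as:nc}, condition \eqref{eq:small} implies $N\ge n$.
\end{theorem}

\begin{proof}
For $0<\rho<\delta$ and $\xi\in\C^n$, let
\[
f_\rho(\xi)=\sum_{j=1}^n\frac{\xi_j}{2\rho}\int_{k_j-\rho}^{k_j+\rho}\psi_{s_j}(k)\,dk\ \in V_+ .
\]
By \eqref{eq:h0} and \eqref{eq:beta}, $0\le h_0[f_\rho(\xi)]\le\beta\rho|\xi|^2$. By continuity of the Bloch functions, $f_\rho(\xi)\to\sum_j\xi_j\Psi_j$ in $H^1(Q)$ as $\rho\to0$. Therefore
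\[
\tfrac12p[f_\rho(\xi)]-h_0[f_\rho(\xi)]\ \longrightarrow\ \tfrac12p\Big[\sum_j\xi_j\Psi_j\Big]\qquad(\rho\to0).
\]
These are Hermitian forms on $\C^n$, and the limit is positive definite by Lemma \ref{lem:pos}. So the left side is positive definite for small $\rho$. In particular $f_\rho$ is then injective, and Proposition \ref{prop:count}(b) applies to $F=f_\rho(\C^n)$.
\end{proof}

We arrive at the main theorem of \cite{BHPRW20} (Theorem 3 in the arXiv version).

\begin{theorem}\label{thm:main}
Let the periodic medium satisfy Assumptions \ref{as:nc} and \ref{as:nd}. Then the number $n$ of solutions $(s,k)\in\N\times[-\pi,\pi)$ of $\lambda_s(k)=\Lambda_1$ is finite, and there is $c>0$, depending only on $\eps_0$, $k_x$, the gap and $R$, with the following property. If Assumption \ref{as:eps} holds and
\[
\norm{\frac1{\eps_0}-\frac1{\eps_1}}_\infty<c,
\]
then the spectrum of $L_1$ in $(\Lambda_0,\Lambda_1)$ consists of exactly $n$ eigenvalues, counted with multiplicity.
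\end{theorem}

\begin{proof}
Finiteness is part of Lemma \ref{lem:edge}. Take $c=\norm{\eps_0}_\infty^{-1}\min\{1-\Lambda_0/\Lambda_1,\,1/C\}$. By \eqref{eq:tau}, Theorems \ref{thm:upper} and \ref{thm:lower} both apply, so $N=n$.
\end{proof}

\begin{remark}[Degenerate edges]
Drop Assumption \ref{as:nd}, and let $2m_j$ be the order of the zero of $\lambda_{s_j}-\Lambda_1$ at $k_j$. Then Theorem \ref{thm:main} holds with $m_1+\dots+m_n$ eigenvalues in place of $n$. Only the following changes are needed.

For the upper bound, define $M$ by $\int_{I_j}(k-k_j)^lc_{s_j}(k)\,dk=0$ for $0\le l<m_j$. We may then subtract from $\psi_{s_j}$ its Taylor polynomial of degree $m_j-1$. The remainder has squared $H^1(Q)$-norm $O(|k-k_j|^{2m_j})=O(\lambda_{s_j}(k)-\Lambda_1)$, and the estimate of $u_j$ goes through.

For the lower bound, take $g\in C_c^\infty(-1,1)$ with $\int g=1$, put $g_\rho(k)=\rho^{-1}g(k/\rho)$, and use the trial functions
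\[
f_{j,l}=(-1)^l\int_{I_j}g_\rho^{(l)}(k-k_j)\,\psi_{s_j}(k)\,dk,\qquad 0\le l<m_j .
\]
We have $h_0[f_{j,l}]=O(\rho^{2m_j-2l-1})$. Since $h_0\ge0$ on $V_+$, it tends to zero on every fixed linear combination of the $f_{j,l}$. Integration by parts gives $f_{j,l}\to\Psi_{j,l}:=\partial_k^l\psi_{s_j}(k_j)$ in $H^1(Q)$. As $l<2m_j$, differentiating the equation in $k$ shows that $\Psi_{j,l}$ solves it with $\lambda=\Lambda_1$. So the proof of Lemma \ref{lem:pos} applies, provided the $\Psi_{j,l}$ are linearly independent. If $T$ is the unit translation in $y$, then
\[
(T-e^{ik_j})^r\Psi_{j,l}=\partial_k^l\big[(e^{ik}-e^{ik_j})^r\psi_{s_j}(k)\big]_{k=k_j},
\]
which is zero for $r>l$ and a non-zero multiple of $\Psi_j$ for $r=l$. A non-trivial linear relation among the $\Psi_{j,l}$ would thus give one within a single generalized eigenspace of $T$. Applying $(T-e^{ik_j})^r$, with $r$ the largest $l$ occurring, would give a non-trivial relation among the $\Psi_j$, which is impossible.
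\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:FB}}\label{app}

Let $Y=(0,1)^2$. Let $\mathcal H$ consist of the functions in $H^1_{\rm loc}(\R^2)$ that are $k_x$-quasi-periodic in $x$ and periodic in $y$, with the norm of $H^1(Y)$. The closed forms
\[
b_k[v]=\int_Y\frac1{\eps_0}\big(|\partial_xv|^2+|\partial_yv+ikv|^2\big),\qquad k\in\R,
\]
have the common domain $\mathcal H$ and are polynomial in $k$. The associated operators $T_k$ in $L^2(Y)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich-Kato theorem \cite[Theorem VII.3.9 and Remark VII.4.22]{Kato}, such a family has eigenvalues $\lambda_s(k)$ and a corresponding orthonormal basis of eigenfunctions $v_s(k)\in L^2(Y)$, all real-analytic on $\R$. The map $T_k+1:\mathcal H\to\mathcal H'$ is polynomial in $k$ and invertible by the Lax-Milgram lemma. Hence $v_s=(\lambda_s+1)(T_k+1)^{-1}v_s$ is analytic in $\mathcal H$ as well. Setting $\psi_s(k)=(2\pi)^{-1/2}e^{iky}v_s(k)$ proves (a).

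The Floquet transform $u\mapsto(2\pi)^{-1/2}\sum_{m\in\Z}e^{ikm}u(x,y-m)$ is unitary from $L^2(\Omega)$ onto $L^2(B;L^2(Y))$. It commutes with $\nabla$ and with multiplication by $1/\eps_0$, and it decomposes $L_0$ into the direct integral of the operators $e^{iky}T_ke^{-iky}$; see \cite{Kuchment} and, for discontinuous coefficients, \cite{BHPW11}. Expanding in the eigenbasis of each fibre gives (b).

Finally, the Feynman-Hellmann formula and the Cauchy-Schwarz inequality yield
\[
|\lambda_s'(k)|=\big|(\partial_kb_k)[v_s(k)]\big|\le2c_0^{-1/2}\lambda_s(k)^{1/2}.
\]
So all the functions $\sqrt{\lambda_s+1}$ have Lipschitz constant at most $c_0^{-1/2}$. Since $\lambda_s(0)\to\infty$, this proves (c). \qed

\begin{thebibliography}{99}

\bibitem{Ale} G.~Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl. 386 (2012), 669--676; arXiv:1004.4527.

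\bibitem{BHPRW17} B.~M.~Brown, V.~Hoang, M.~Plum, M.~Radosz and I.~Wood, \emph{Gap localization of TE-modes by arbitrarily weak defects}, J. London Math. Soc. 95 (2017), 942--962.

\bibitem{BHPRW20} B.~M.~Brown, V.~Hoang, M.~Plum, M.~Radosz and I.~Wood, \emph{Gap localization of TE-modes by arbitrarily weak defects -- multiband case}, arXiv:1901.05102. Published as \emph{Gap localization of multiple TE-modes by arbitrarily weak defects}, J. London Math. Soc. 102 (2020), 773--795.

\bibitem{BHPW11} B.~M.~Brown, V.~Hoang, M.~Plum and I.~Wood, \emph{Floquet-Bloch theory for elliptic problems with discontinuous coefficients}, Oper. Theory Adv. Appl. 214, Birkh\"auser, 2011, 1--20.

\bibitem{DES} J.~Dolbeault, M.~J.~Esteban and E.~S\'er\'e, \emph{On the eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct. Anal. 174 (2000), 208--226.

\bibitem{GLS} M.~Griesemer, R.~T.~Lewis and H.~Siedentop, \emph{A minimax principle for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials}, Doc. Math. 4 (1999), 275--283.

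\bibitem{HHRV} V.~Hoang, D.~Hundertmark, J.~Richter and S.~Vugalter, \emph{Quantitative bounds versus existence of weakly coupled bound states for Schr\"odinger type operators}, Ann. Henri Poincar\'e, doi:10.1007/s00023-022-01228-3.

\bibitem{HS} D.~Hundertmark and B.~Simon, \emph{Eigenvalue bounds in the gaps of Schr\"odinger operators and Jacobi matrices}, arXiv:0705.3646.

\bibitem{Joann} J.~D.~Joannopoulos, S.~G.~Johnson, J.~N.~Winn and R.~D.~Meade, \emph{Photonic Crystals: Molding the Flow of Light}, 2nd ed., Princeton University Press, 2008.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KS} A.~Kirsch and B.~Schweizer, \emph{Spectral gap properties of perturbed periodic media}, CRC 1173 Preprint 2025/26, Karlsruhe Institute of Technology, 2025.

\bibitem{Kuchment} P.~Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.

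\bibitem{PLAJ} A.~Parzygnat, K.~K.~Y.~Lee, Y.~Avniel and S.~G.~Johnson, \emph{Sufficient conditions for two-dimensional localization by arbitrarily weak defects in periodic potentials with band gaps}, Phys. Rev. B 81 (2010), 155324.

\bibitem{Push} A.~Pushnitski, \emph{Operator theoretic methods for the eigenvalue counting function in spectral gaps}, arXiv:0809.4365.

\bibitem{Seelmann} A.~Seelmann, \emph{On a minimax principle in spectral gaps}, arXiv:2008.02489.

\bibitem{Weidl} T.~Weidl, \emph{Remarks on virtual bound states for semi-bounded operators}, Comm. Partial Differential Equations 24 (1999), 25--60.

\bibitem{Zelenko} L.~Zelenko, \emph{Virtual bound levels in a gap of the essential spectrum of the Schr\"odinger operator with a weakly perturbed periodic potential}, arXiv:1505.07381.

\end{thebibliography}

\end{document}
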